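\documentclass[preprint,aps,nofootinbib,secnumarabic,tightenlines]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Hs}{\mathcal{H}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{Relative efficiency of encounter-controlled reactions on finite
lattices: a sharp universal bound and the large-size limits.}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Two synchronously diffusing reactants, which react on occupying the same
site or on exchanging positions, are compared with one walker and an
immobile trap. We prove a spectral bound on the ratio $\Gamma$ of the two
mean walklengths. It holds on every finite lattice and is an equality
whenever all sites and all bonds are equivalent. On any surface assembled
from squares, $\Gamma=2-(3\pi+o(1))/\ln N$ as the number of sites $N$ grows,
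whatever the topology, boundaries or parity. In each dimension $d\ge3$
there are two limiting values, and only bipartiteness selects between
them; for $d=3$ they are $1.2327$ and $0.7551$ to four decimals. The limits
$\sqrt2$ and $\sqrt{3/2}$ proposed in the literature are thereby disproved.
On the Sierpinski gasket we prove that $\Gamma$ converges to a limit between
$2.05$ and $2.25$, which answers a question of Bentz, Abad, Kozak and
Nicolis.
\end{abstract}

\maketitle

\section{Introduction}

How much faster a diffusion-controlled reaction becomes when both partners
are mobile is a basic question for kinetics in finite media. In the
one-walker plus trap (1WT) problem, a random walker moves on a lattice of
$N$ sites until it reaches an immobile target \cite{Mont}. In the
two-walker (2W) problem, both partners jump at each time step, and they
react either by landing on the same site or by exchanging positions
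\cite{KNN}. Let $\langle n\rangle_1$ and $\langle n\rangle_2$ be the mean
walklengths, averaged over all pairs of distinct initial sites. The relative
efficiency is $\Gamma=\langle n\rangle_1/\langle n\rangle_2$, and its limit
for large lattices is denoted by $\Gamma_\infty$.

Bentz, Abad, Kozak and Nicolis \cite{BAKN} studied $\Gamma$ by solving small
Markov chains and simulating larger ones. For odd periodic lattices they
adopted the value $\Gamma_\infty=\sqrt2$ of Ref.\ \cite{KNN} in $d=2$, and
conjectured $\sqrt{3/2}$ in $d=3$. They reported different limits for even
lattices, for confining boundaries and for the surface of a cube. They
also asked whether $\Gamma$ saturates on the Sierpinski gasket below $2.35$,
their estimate for a confining chain.

The 2W problem has been solved on a ring \cite{Abad03,Abad05}. Later studies
of it and of its variants in higher dimensions rest mainly on numerical
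solutions and simulation \cite{BKN05,AK06,AASK}. In the continuum, encounters
in an interval can be treated exactly \cite{Tej,LeVot1}, and simulations in
$d=2,3$ indicate that only the sum of the diffusivities matters to leading
order \cite{LeVot2}. More is known when there is no exchange channel. In
continuous time, a second mobile walker halves the reaction time on a
translation-invariant lattice. On a general reversible chain the mean meeting
time is at most the largest mean hitting time \cite[Ch.~14]{AF}, and at most
a universal multiple of the mixing time plus the average hitting time
\cite{Aldous,KPT}. There are also spectral formulas for same-site meeting, on
tori \cite{ZTK} and in terms of the $N^2$-state pair chain \cite{vBK}. These
results do not determine $\Gamma_\infty$ in $d\ge2$ or on the gasket.

Here we treat all the geometries of Ref.\ \cite{BAKN} analytically. The
starting point is the classical extremal characterization of mean hitting
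times \cite[Prop.~3.41]{AF}, which was applied to meeting times in Ref.\
\cite{KPT}. We observe that the exchange channel enters it as a potential
carried by the bonds. This leads to a bound with sharp constants,
Eq.\ (\ref{main}), and to an exact expression for the error in that bound.
The limits are collected in Table \ref{limits}.

Section \ref{gen} establishes the general bound. Sections
\ref{D1}--\ref{D3} deal with $d=1$, $d=2$, $d\ge3$ and the gasket, and
Sec.\ \ref{conc} draws the conclusions.

\section{Arbitrary Lattices}\label{gen}

\subsection{The universal bound}

Let $P$ be the transition matrix of an irreducible reversible walk on
$N\ge2$ sites, with stationary law $\pi$. Put $c_{xy}=\pi_xP_{xy}=c_{yx}$.
We write $x\sim y$ if $x\ne y$ and $c_{xy}>0$. The number of such bonds is
$E$, and sums over $x\sim y$ run over the $2E$ ordered pairs. Let
$1=\lambda_1>\lambda_2\ge\dots\ge\lambda_N$ be the eigenvalues of $P$, with
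eigenfunctions $\phi_1=1,\phi_2,\dots$ orthonormal for $\pi$. Define
\begin{equation}
K=\sum_{k\ge2}\frac1{1-\lambda_k},\qquad
J=\sum_{k\ge2}\frac1{1+\lambda_k},\qquad
\kappa=2E-N+1,\qquad b=\frac{J}{2J+\kappa}.
\end{equation}
The lattice is bipartite when $\lambda_N=-1$; in that case $J=\infty$ and
$b=1/2$. A lattice on which the walker can remain at rest is never bipartite.

Let $T_1$ and $T_2$ be the 1WT and 2W walklengths for initial sites drawn
independently from $\pi$, with coinciding sites counted as zero. The eigentime
identity \cite[Ch.~3]{AF} states that $T_1=K$. When $\pi$ is uniform, as it is
in all our examples except the gasket,
$\langle n\rangle_{1,2}=NT_{1,2}/(N-1)$.

Our first result is that \emph{for every such walk}
\begin{equation}\label{main}
T_2\le\frac{K+\kappa b}{2}\le\frac{T_1}2+\frac{2E-N+1}{4}.
\end{equation}
\emph{The first inequality is an equality for the simple random walk on any
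vertex- and edge-transitive simple graph, so that on these graphs}
\begin{equation}\label{exact}
\langle n\rangle_2=\frac{N(K+\kappa b)}{2(N-1)},\qquad
\Gamma=\frac{2K}{K+\kappa b}.
\end{equation}
This includes the periodic lattices of side $L\ge3$ in every dimension.

To prove it, let $u(x,y)$ be the mean reaction time from the sites $x,y$. It
is finite, since the walkers can approach each other along a shortest path.
It is symmetric, and it belongs to the space $\F$ of functions $f(x,y)$ that
vanish for $x=y$. Conditioning on the first step gives
\begin{equation}\label{step}
u(x,y)=1+(P\otimes P)u(x,y)-P_{xy}P_{yx}\,u(y,x),\qquad x\ne y .
\end{equation}
By symmetry the last factor equals $u(x,y)$, so exchange acts as a potential.
Write $\bar f$ for the average of $f$ under $\pi\otimes\pi$, and introduce the
nonnegative quadratic forms
\[
\D(f)=\langle f,(I-P\otimes P)f\rangle_{\pi\otimes\pi},\qquad
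\Q(f)=\D(f)+\sum_{x\sim y}c_{xy}^2f(x,y)^2 .
\]
Equation (\ref{step}) says that $\Q(u,f)=\bar f$ for all $f\in\F$. Hence
$2\bar f-\Q(f)=\bar u-\Q(f-u)$, and
\begin{equation}\label{var}
T_2=\max_{f\in\F}\,[\,2\bar f-\Q(f)\,].
\end{equation}

Now take a real number $\beta$, with $\beta=1/2$ in the bipartite case, and
any function
\begin{equation}\label{Ugen}
U=\mathrm{const}-\sum_{k\ge2}v_k\,\phi_k\otimes\phi_k
\quad\text{with}\quad (1-\lambda_k^2)v_k=1-\beta+\beta\lambda_k .
\end{equation}
Let $f_{kk}=\langle f,\phi_k\otimes\phi_k\rangle$, so that $f_{11}=\bar f$.
For $f\in\F$, completeness gives $\sum_kf_{kk}=\sum_x\pi_xf(x,x)=0$ and
$\sum_k\lambda_kf_{kk}=\sum_{x\sim y}c_{xy}f(x,y)$. Therefore
\[
\D(U,f)=\bar f-\beta\sum_{x\sim y}c_{xy}f(x,y).
\]
Writing $1-\beta+\beta\lambda=\frac12(1+\lambda)+(\frac12-\beta)(1-\lambda)$,
we also find
\[
\D(U)=\sum_{k\ge2}(1-\lambda_k^2)v_k^2
=\tfrac12K+2J(\tfrac12-\beta)^2-(N-1)\beta^2,
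\]
where the term in $J$ is absent if $\beta=1/2$. Completing the squares in
Eq.\ (\ref{var}) yields the identity
\begin{align}
T_2&=\tfrac12K+2J(\tfrac12-\beta)^2+\kappa\beta^2-\min_{f\in\F}\Delta(f),
\label{ident}\\
\Delta(f)&=\D(f-U)+\sum_{x\sim y}\,[\,c_{xy}f(x,y)-\beta\,]^2\ \ge0 .
\label{Delta}
\end{align}
Since $\frac12-b=\kappa b/(2J)$, the first three terms of Eq.\ (\ref{ident})
add up to $(K+\kappa b)/2$ at $\beta=b$. This proves Eq.\ (\ref{main}).

For the case of equality, put $\omega_k=1/[J(1+\lambda_k)]$, or
$\omega_k=\delta_{kN}$ if the lattice is bipartite. The function
\begin{equation}\label{Ustar}
U=\frac{K+\kappa b}{2}-\frac12\sum_{k\ge2}
\left(\frac1{1-\lambda_k}+\kappa b\,\omega_k\right)\phi_k\otimes\phi_k
\end{equation}
has the form (\ref{Ugen}) with $\beta=b$. From $\sum_{k\ge2}\omega_k=1$ and
$\sum_{k\ge2}\omega_k\lambda_k=(N-1)/J-1$ we get
\[
\sum_x\pi_xU(x,x)=0,\qquad \sum_{x,y}c_{xy}U(x,y)=2Eb .
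\]
On a vertex- and edge-transitive graph, $U$ is constant on the diagonal and
constant on the bonds, where $c_{xy}=1/(2E)$. Thus $U\in\F$ and
$\Delta(U)=0$, which proves Eq.\ (\ref{exact}).

\subsection{Lattices assembled from blocks}\label{blocks}

To treat all topologies and boundaries together, take a fixed number of blocks
$\{1,\dots,L\}^d$ and glue some of their facets in pairs by isometries. The
gluing pattern is fixed and connected. At each step a walker chooses one of
the $2d$ directions. On crossing a glued facet it moves to the corresponding
site of the partner facet. At an unglued facet it stays where it is, which is
the confining boundary condition. We call the result a \emph{block lattice}.
Examples are the torus, the confining box, the surface of a cube and surfaces
of any genus, orientable or not. The matrix $P$ is symmetric, so $\pi_x=1/N$.

The depth of a site in its block is $r_x=\min_j\min(x_j,L+1-x_j)$. The
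fraction of sites with depth at most $r$ is $O(r/L)$. Below, $C$ and $c$ are
positive constants independent of $L$.

Let $Z_\pm=(I\pm P)/2$, and let $\Pi_\pm$ be the orthogonal projection on the
kernel of $I\mp P$. The pseudoinverses of $I-P$ and $I+P$ are
\begin{equation}\label{GH}
G=\frac12\sum_{n\ge0}(Z_+^n-\Pi_+),\qquad
H=\frac12\sum_{n\ge0}(Z_-^n-\Pi_-).
\end{equation}
We shall need the estimate
\begin{equation}\label{heat}
|(Z_\pm^n-\Pi_\pm)_{xy}|\le C(n+1)^{-d/2}e^{-cn/L^2}.
\end{equation}
It follows from Nash's method \cite{DSC}; we give the argument because both
signs are required.

Norms here refer to counting measure. Put
$\En_\pm(f)=\frac12\sum P_{xy}(f_x\mp f_y)^2$ and
$\epsilon_x=(\pm1)^{x_1+\dots+x_d}$. Within a block, $\En_\pm(f)$ is the usual
gradient energy of $\epsilon f$. For an integer $\ell\le L$, cut each block
into boxes with sides between $\ell$ and $2\ell$. The Poincar\'e inequality
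in each box gives
\[
\|f\|_2^2\le C\ell^2\En_\pm(f)+\ell^{-d}\|f\|_1^2 .
\]
Apply this to $f=Z_\pm^n\delta_x$ and put $a_n=\|f\|_2^2$. We have
$\|f\|_1\le1$, and $a_n-a_{n+1}\ge\En_\pm(f)/2$ because $0\le Z_\pm\le I$.
Thus $a_n-a_{n+1}\ge c\ell^{-2}(a_n-\ell^{-d})$. Using $\ell=1,2,4,\dots$ in
turn, each for $O(\ell^2)$ steps, gives $a_n\le C(n+1)^{-d/2}$ for $n\le L^2$.

For longer times we need a spectral gap. Given $f$, let $z_B$ be the mean of
$\epsilon f$ on the block $B$. The sum of $(\epsilon f-z_B)^2$ over $B$ is at
most $CL^2\En_\pm(f)$. Summation along lines perpendicular to a facet then
shows that its sum over the facet is at most $CL\En_\pm(f)$. The product
$\epsilon_x\epsilon_y$ is constant across a glued pair of facets. Each such
pair therefore gives
\[
L^d(z_B-sz_{B'})^2\le CL^2\En_\pm(f)
\]
with a definite sign $s$. For $\En_-$, a confining facet likewise gives
$L^dz_B^2\le CL^2\En_-(f)$. These linear forms in $z$ all vanish exactly when
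the function $\epsilon z$ lies in the kernel of $I\mp P$, and only finitely
many systems of forms occur as $L$ varies. Hence
$\|f-\Pi_\pm f\|_2^2\le CL^2\En_\pm(f)$.

Together the two bounds show that $\|(Z_\pm^n-\Pi_\pm)\delta_x\|_2^2$ is at
most the right side of Eq.\ (\ref{heat}). Splitting $n$ into two halves and
using the Cauchy--Schwarz inequality proves Eq.\ (\ref{heat}).

\section{Euclidean Dimension, $d=1$}\label{D1}

This case is known, and serves as a check and as a point of comparison.
On a ring, $K=(N^2-1)/6$ and $\kappa=N+1$, and $J=(N^2-1)/2$ if $N$ is odd.
Equation (\ref{exact}) gives $\langle n\rangle_2=N(N+1)(N+2)/[12(N-1)]$ for
even $N$ and $(N+1)(N+3)/12$ for odd $N$, as found in Ref.\ \cite{Abad03}.
Thus $\Gamma_\infty=2$.

On a confining chain, $K=(N^2-1)/3$, and the walkers react as soon as their
initial strict order is lost. By the invariance principle, the reaction time
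divided by $N^2$ converges in law to the meeting time of two reflected
Brownian motions in the unit interval \cite{Tej,LeVot1}. The means converge
too, since the probability of reacting within $N^2$ steps is bounded below
from every configuration. Reflection turns the limit into the exit time of
planar Brownian motion from a square of side $\sqrt2$, started uniformly.
The classical torsion series for a square then gives
\begin{equation}\label{chain}
\Gamma_\infty=\Bigl[1-\frac{192}{\pi^5}\sum_{k\ \mathrm{odd}}
\frac{\tanh(k\pi/2)}{k^5}\Bigr]^{-1}=2.371\ldots
\end{equation}

\section{Euclidean Dimension, $d=2$}\label{D2}

Equation (\ref{exact}) applies to walks on the faces of the Platonic solids.
The resulting fractions, listed in Table \ref{platonic}, agree with every
digit of the five values computed in Ref.\ \cite{BAKN}.

For large surfaces we shall prove that \emph{on every two-dimensional block
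lattice, as $L\to\infty$,}
\begin{equation}\label{surface}
\langle n\rangle_1=\frac N\pi\ln N+O(N),\qquad
\langle n\rangle_2=\frac12\langle n\rangle_1+\frac34N+o(N),
\end{equation}
\emph{and consequently}
\begin{equation}\label{G2}
\Gamma=2-\frac{3\pi+o(1)}{\ln N}.
\end{equation}
Neither the limit nor its first correction depends on the Euler
characteristic, the boundaries or the parity of $L$.

We begin with two properties of $G$. Write $Z=Z_+$, and let $r=r_x\ge2$ and
$1\le n\le r^2$. A closed path of length $n$ from $x$ has the same weight as
on $\mathbb Z^2$ unless it reaches distance $r/2$. If it does, then the path
or its reversal does so within $\lceil n/2\rceil$ steps. That event has
probability at most $Cn/r^2$ by Kolmogorov's inequality, and the subsequent
return has probability at most $C/n$ by Eq.\ (\ref{heat}). The same bounds
hold on $\mathbb Z^2$, where the return probability of this lazy walk is
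$2/(\pi n)+O(n^{-2})$ \cite{LL}. Hence
$(Z^n)_{xx}=2/(\pi n)+O(n^{-2}+r^{-2})$. Using Eq.\ (\ref{heat}) for $n>r^2$,
and for the sites of depth one, we obtain
\begin{equation}\label{Gdiag}
G_{xx}=\frac2\pi\ln L+O\bigl(1+\ln(L/r_x)\bigr).
\end{equation}
The error is bounded in mean square over $x$. Since $K=\tr G$, the first
part of Eq.\ (\ref{surface}) follows. Moreover
$\xi_x=\frac12(G_{xx}-K/N)$ satisfies $\sum_x\xi_x^2=O(N)$.

The second property is
\begin{equation}\label{Ggrad}
\sum_{x\sim y}(G_{xx}-G_{xy}-1)^2=o(N).
\end{equation}
Put $M=\lfloor\sqrt L\rfloor$ and $R=Z^MG$. All entries of $G$ and $R$ are
$O(\ln L)$, so the sites with $r_x\le M$ contribute $o(N)$. If $r_x>M$, the
four neighbors $y$ of $x$ are equivalent during the first $M$ steps. The
first $M$ terms of Eq.\ (\ref{GH}) then telescope, leaving
\[
G_{xx}-G_{xy}-1=-(Z^M)_{xx}+R_{xx}-R_{xy}.
\]
Here $(Z^M)_{xx}=O(1/M)$. As $R$ is positive semidefinite,
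$(R_{xx}-R_{xy})^2\le R_{xx}(R_{xx}+R_{yy}-2R_{xy})$. The sum of this over
the bonds is at most
\[
C\ln L\,\tr[(I-P)R]=C\ln L\,\tr(Z^M-\Pi_+)=O(N\ln L/M).
\]
This proves Eq.\ (\ref{Ggrad}). Subtracting the terms for $(x,y)$ and
$(y,x)$, we deduce that $\sum_{x\sim y}(\xi_x-\xi_y)^2=o(N)$.

We now apply Eq.\ (\ref{ident}) with $\beta=1/2$ and
$U=\frac12K+\frac34N-\frac12NG$. Since $\kappa=3N+O(L)$, it remains to show
that $\min\Delta=o(N)$. Fix $\varepsilon>0$. By recurrence of $\mathbb Z^2$
there is a finitely supported function $\zeta$, equal to one at the origin and
its neighbors, with $\sum_{z\sim z'}[\zeta(z)-\zeta(z')]^2<\varepsilon$. Let
$r_0$ exceed the radius of its support by three, and put
\begin{equation}
F(x,x+z)=\zeta(z)\left[\tfrac34(-1)^{z_1+z_2}-\xi_x\right]
\qquad\text{for } r_x>r_0 .
\end{equation}
Set $F(x,x)=\frac34-\xi_x$ at the remaining sites, and $F=0$ at all other
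pairs. Then $f=U-NF$ belongs to $\F$.

On a bond with $r_x>r_0$ one finds
$c_{xy}f(x,y)-\frac12=\frac18(G_{xx}-G_{xy}-1)$. The other $O(L)$ bonds
contribute $O(L\ln^2L)$ to the sum in Eq.\ (\ref{Delta}), so this sum is
$o(N)$. The other part of $\Delta$ is
\[
\D(NF)=\frac12\sum_{x,y,x',y'}P_{xx'}P_{yy'}[F(x',y')-F(x,y)]^2 .
\]
In the interior of a block, a synchronous jump preserves the parity of
$z=y-x$, so the alternating sign in $F$ costs no energy. Treating the $O(L)$
nonzero terms near the facets as before, we get
\[
\D(NF)\le C\varepsilon\sum_x(1+\xi_x^2)
+C_\zeta\sum_{x\sim x'}(\xi_x-\xi_{x'})^2+C_\zeta L\ln^2L
\le C\varepsilon N+o(N),
\]
where $C$ does not depend on $\zeta$. As $\varepsilon$ is arbitrary,
Eqs.\ (\ref{surface}) and (\ref{G2}) follow.

In particular, the limit on odd periodic lattices is 2 and not $\sqrt2$. The
convergence is far too slow to be seen in a simulation. On even periodic
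lattices, for instance, Eq.\ (\ref{exact}) reads $\Gamma=4K/(2K+3N+1)$. With
$K\simeq N(\pi^{-1}\ln N+0.195)$ \cite{Mont}, this reaches $1.9$ only for
$N>10^{38}$.

\section{Higher Dimensions and Fractal Structures}\label{D3}

\subsection{Euclidean Dimension, $d\ge3$}

Let $g_d=\int_0^\infty e^{-t}I_0(t/d)^d\,dt$ be the mean number of visits to
its starting point by a walker on $\mathbb Z^d$; thus $g_3=1.516386\ldots$
\cite{Watson}. We shall prove that \emph{on every block lattice of dimension
$d\ge3$, as $L\to\infty$, one has $\langle n\rangle_1\sim g_dN$ and}
\begin{equation}\label{Gd}
\Gamma\longrightarrow
\begin{cases}
\dfrac{2g_d+2d-1}{g_d+2d-1}&\text{along non-bipartite lattices},\\[3mm]
\dfrac{4g_d}{2g_d+2d-1}&\text{along bipartite lattices}.
\end{cases}
\end{equation}
Odd periodic lattices and confining boxes belong to the first class, and even
periodic lattices to the second.

By Eq.\ (\ref{heat}), the series (\ref{GH}) converge uniformly in $L$, and the
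entries of $G$ and $H$ are bounded. For $n<r_x$ the entries $(Z_\pm^n)_{xy}$
agree with those on $\mathbb Z^d$, where $Z_-^n$ and $Z_+^n$ differ only by the
parity sign of $y-x$. The entries of $\Pi_\pm$ are $O(1/N)$. Hence, for
$y\sim x$ and uniformly as $r_x\to\infty$,
\begin{equation}\label{local}
G_{xx}\to g_d,\qquad G_{xy}\to g_d-1,\qquad
H_{xx}\to g_d,\qquad H_{xy}\to1-g_d .
\end{equation}
It follows that $K/N\to g_d$, while $\kappa/N\to2d-1$. On non-bipartite
lattices $J=\tr H-\frac12\sim g_dN$, so that
$b\to b_\infty=g_d/(2g_d+2d-1)$. On bipartite ones we put $b_\infty=1/2$.

Now take the function $U$ of Eq.\ (\ref{Ustar}). In the non-bipartite case
\[
\frac{U(x,y)}N=\frac{K+\kappa b}{2N}-\frac12G_{xy}
-\Bigl(\frac12-b\Bigr)\Bigl(H_{xy}-\frac1{2N}\Bigr).
\]
In the bipartite case the last term is replaced by
$-\kappa\phi_N(x)\phi_N(y)/(4N)$, where $\phi_N=\pm1$ labels the two
sublattices. In both cases $U/N$ is bounded, and Eq.\ (\ref{local}) gives
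\[
U(x,x)/N\to0,\qquad U(x,y)/N\to2d\,b_\infty\quad(y\sim x)
\]
as $r_x\to\infty$. Let $f$ equal $U$ off the diagonal and zero on it.
Then $\D(f-U)\le2N^{-2}\sum_xU(x,x)^2=o(N)$. Since $c_{xy}=1/(2dN)$ on interior
bonds, the sum in Eq.\ (\ref{Delta}) is also $o(N)$. Equation (\ref{ident})
therefore gives
\[
T_2/N\to\tfrac12\,[\,g_d+(2d-1)b_\infty\,],
\]
which proves Eq.\ (\ref{Gd}).

For $d=3$ the two limits are $1.2327$ and $0.7551$ to four decimals. The first
differs from the conjectured $\sqrt{3/2}=1.2247\ldots$ The factor $I_0(t/d)^d$
is the power mean of order $1/d$ of $e^{t\cos\varphi}$, so $g_d$ decreases with
$d$. Both limits thus decrease strictly with dimension, the first toward 1
and the second toward 0.

\subsection{Fractal Dimension, $D=\ln3/\ln2$}

The gasket of generation $i$ consists of $3^i$ triangles, called $i$-cells.
Its set of sites $V_i$ has $N=\frac32(3^i+1)$ elements. As in Ref.\
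\cite{BAKN}, the walkers perform simple random walks, with valency two at the
three apexes and four elsewhere. We shall prove that
\emph{$\langle n\rangle_1/5^i\to14/15$, that $\langle n\rangle_2/5^i$ also
converges, and that}
\begin{equation}\label{SG}
2.05<\Gamma_\infty<2.25 .
\end{equation}
We first obtain a variational formula for the limit, and then bound it from
each side.

\emph{Harmonic functions.} We use the following standard facts
\cite{Kigami,Strichartz}. The limiting fractal carries a uniform probability
measure $\mu$, used in all integrals below, and a Dirichlet form $\En$ with
discrete spectrum $0=\nu_0<\nu_1\le\cdots$ and orthonormal eigenfunctions
$\varphi_j$. Functions on $V_i$ are identified with the space $S_i$ of
functions harmonic in every $i$-cell. The value of such a function at the
midpoint of a side is the average of the corner values, with weight $2/5$ for
each end of the side and $1/5$ for the opposite corner. On $S_i$, the energy
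$\En(f)$ is $(5/3)^i$ times the sum of $(f_x-f_y)^2$ over unordered bonds. The
averages of $f$ and $f^2$ over a cell with corner values $z_j$ are
\begin{equation}\label{mass}
\tfrac13\sum_j z_j\qquad\text{and}\qquad
\tfrac1{45}\Bigl[3\sum_j z_j^2+4\Bigl(\sum_j z_j\Bigr)^2\Bigr].
\end{equation}
Since $c_{xy}=1/(6\cdot3^i)$, it follows that for $f\in S_i$
\begin{equation}\label{disc}
\pi(f)=\int f,\qquad
\pi(f^2)=\int f^2+\frac{4\,\En(f)}{45\cdot5^i},\qquad
\langle f,(I-P)f\rangle_\pi=\frac{\En(f)}{6\cdot5^i}.
\end{equation}

For a midpoint $p$ of an $i$-cell $w$, let $\psi_p\in S_{i+1}$ equal one at $p$
and zero elsewhere on $V_{i+1}$. The three functions $\psi_p$ of $w$ are
$\En$-orthogonal to $S_i$ and to those of every other cell. With $\Omega$
denoting the $3\times3$ matrix of ones,
\begin{equation}\label{tents}
\En(\psi_p,\psi_q)=\Bigl(\frac53\Bigr)^{i+1}(5I-\Omega)_{pq},\qquad
\int\psi_p\psi_q=\frac{(10I+4\Omega)_{pq}}{135\cdot3^i},\qquad
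\int\psi_p=\frac2{9\cdot3^i}.
\end{equation}
Together with $S_0$, these functions span a dense subspace of the domain of
$\En$. We write $\Psi_w$ for the sum of the three $\psi_p$ of $w$, and
$h_0,h_1,h_2$ for the elements of $S_0$ equal to one at one apex and zero at
the others.

\emph{The 1WT case.} Put $\gamma=\sum_{j\ge1}\varphi_j^2/\nu_j$. By Parseval's
identity, $\gamma=\sum_e(e-\int e)^2$ for any $\En$-orthonormal basis $\{e\}$
of the functions modulo constants. Since
$(5I-\Omega)^{-1}=(2I+\Omega)/10$, we obtain
\begin{align}
\gamma&=\frac13\Bigl(\sum_jh_j^2-\frac13\Bigr)+\sum_w\gamma_w,\label{gamma}\\
\gamma_w&=\frac3{50}\Bigl(\frac35\Bigr)^i\Bigl[2\sum_p\psi_p^2+\Psi_w^2
-\frac{20}{9\cdot3^i}\Psi_w+\frac{20}{27\cdot9^i}\Bigr]
\quad\text{for an $i$-cell } w.\nonumber
\end{align}
Thus $\gamma$ is bounded, and
\[
\int\gamma=\frac2{45}+\sum_{i\ge0}
\Bigl[\frac1{15}\Bigl(\frac35\Bigr)^i-\frac2{45\cdot5^i}\Bigr]=\frac7{45}.
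\]
In the same way, $K/(6\cdot5^i)$ is the sum of the variances under $\pi$ of
the $N-1$ basis elements in $S_i$. By Eq.\ (\ref{disc}), replacing $\pi$ by
$\mu$ changes this sum by $O(N/5^i)$. Hence $T_1/(6\cdot5^i)\to7/45$.

\emph{Existence of the 2W limit.} For
$f=\sum f_{jk}\varphi_j\otimes\varphi_k$ put
$\En_2(f)=\sum(\nu_j+\nu_k)f_{jk}^2$ and $\bar f=f_{00}$. Let $\Hs$ be the
Hilbert space with squared norm $\bar f^{\,2}+\En_2(f)$. It embeds continuously
in $L^2(\mu\otimes\mu)$. Using Eq.\ (\ref{disc}) and
\[
2(I-P\otimes P)=(I-P)\otimes(I+P)+(I+P)\otimes(I-P),
\]
we can rewrite Eq.\ (\ref{var}) as
\begin{align}
\theta_i&\equiv\frac{T_2}{6\cdot5^i}
=\max_{f\in\F_i}\,[\,2\bar f-\Q_i(f)\,],\label{thetai}\\
\Q_i(f)&=\En_2(f)+\frac{(\En\otimes\En)(f)}{90\cdot5^i}
+\frac16\Bigl(\frac59\Bigr)^i\sum_{x\sim y}f(x,y)^2 .\label{Qi}
\end{align}
Here $\F_i$ consists of the $f\in S_i\otimes S_i$ with $f(x,x)=0$ for
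$x\in V_i$.

Let $\F_i^0$ be the subspace of $\F_i$ whose elements also vanish on the bonds.
They vanish on $w\times w$ for each $i$-cell $w$, so the spaces $\F_i^0$
increase with $i$. Let $\Hs_0$ be the closure of their union in $\Hs$. We
claim that
\begin{equation}\label{theta}
\theta_i\to\theta=\sup_{f\in\Hs_0}\,[\,2\bar f-\En_2(f)\,]
=\sup_{0\ne f\in\Hs_0}\frac{\bar f^{\,2}}{\En_2(f)} .
\end{equation}
For a fixed $f\in\F_k^0$ we have $\Q_i(f)\to\En_2(f)$, so
$\liminf\theta_i\ge\theta$. For the converse we use the following property.
\begin{quote}
$(*)$ If $f_i\in\F_i$ and $(5/9)^i\sum_{x\sim y}f_i(x,y)^2$ is bounded, then
every weak limit point of $(f_i)$ in $\Hs$ lies in $\Hs_0$.
\end{quote}
Indeed, let $f_i'\in\F_i$ agree with $f_i$ on the bonds and vanish at all other
pairs of sites. Because the valencies are bounded,
\[
\En_2(f_i')\le C(5/9)^i\sum_{x\sim y}f_i^2=O(1),\qquad
\|f_i'\|_{L^2}^2\le C\,9^{-i}\sum_{x\sim y}f_i^2\to0 .
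\]
So $f_i'\to0$ weakly in $\Hs$. Since $f_i-f_i'\in\F_i^0$ and $\Hs_0$ is weakly
closed, $(*)$ follows.

The maximizers $u_i$ in Eq.\ (\ref{thetai}) satisfy
$\bar u_i=\Q_i(u_i)=\theta_i$, and $\theta_i$ is bounded by Eq.\ (\ref{main}).
They are therefore bounded in $\Hs$, and $(*)$ applies to them. As
$\theta_i\le2\bar u_i-\En_2(u_i)$, weak lower semicontinuity of $\En_2$ gives
$\limsup\theta_i\le\theta$. This proves Eq.\ (\ref{theta}).

Stationary and uniform initial conditions give the same limits. Indeed,
$N\pi_x\to1$ away from the apexes, and $N\pi_x\to1/2$ at them. The function
$\int u_i(\cdot,y)\,d\mu(y)$ has bounded mean and energy, so it is uniformly
bounded because $\gamma$ is. Pairs containing an apex thus contribute only
$O(5^i/N)$ to $\langle n\rangle_2$. The same holds for $\langle n\rangle_1$,
since all mean hitting times are $O(5^i)$ by the commute-time identity.
Therefore $\langle n\rangle_1/5^i\to14/15$,
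$\langle n\rangle_2/5^i\to6\theta$, and
\begin{equation}\label{Gtheta}
\Gamma_\infty=\frac{7}{45\,\theta}.
\end{equation}

\emph{Lower bound on $\Gamma_\infty$.} Let $\rho$ be bounded with
$\int\rho=1$, and put $\rho_{jk}=\int\rho\varphi_j\varphi_k$. Every
$f\in\F_i^0$ satisfies $\sum\rho_{jk}f_{jk}=\int\rho(x)f(x,x)=0$. Isolating the
term $\rho_{00}f_{00}=\bar f$ and applying the Cauchy--Schwarz inequality to
the rest gives
\begin{equation}\label{dual}
\theta\le\sum_{(j,k)\ne(0,0)}\frac{\rho_{jk}^2}{\nu_j+\nu_k}
\le\frac12\int\rho^2\gamma+\frac32\sum_{j\ge1}\frac{\rho_{j0}^2}{\nu_j}.
\end{equation}
In the second step we used $4/(\nu_j+\nu_k)\le1/\nu_j+1/\nu_k$ for $j,k\ge1$,
and $\sum_{k\ge0}\rho_{jk}^2=\int\rho^2\varphi_j^2$.

Take $\rho=1-\eta/10$, where $\eta=2$ on the three 2-cells containing an apex
and $\eta=-1$ elsewhere. Then $\int\eta=0$ and $\eta^2=2+\eta$. For a function
with the symmetry of the gasket, the integral against $\eta$ is its average
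over an apex 2-cell minus its overall average.

We compute $\int\eta\gamma$ from Eq.\ (\ref{gamma}). A generation $i\ge1$ has
the same integral over every 2-cell and contributes nothing. At the corners of
an apex 2-cell, the $h_j$ take the values $(25,16,16)/25$, $(0,5,4)/25$ and
$(0,4,5)/25$. The $\psi_p$ of the 0-cell take the values $(0,2,1)/5$,
$(0,1,2)/5$ and $(0,0,0)$. Equation (\ref{mass}) then gives
\[
\int\eta\gamma=\frac13\Bigl(\frac{17301}{28125}-\frac7{15}\Bigr)
+\frac3{50}\Bigl[\frac{402}{1125}-\frac{10}9
-\frac{20}9\Bigl(\frac25-\frac23\Bigr)\Bigr]=\frac{224}{5625}.
\]
The last sum in Eq.\ (\ref{dual}) can be evaluated in the same basis. We have
$\int\eta h_j=0$. The integrals $\int\eta\psi_p$ all equal $-4/45$ for the
0-cell, and are $(1,1,-2)/27$ for a 1-cell. On smaller cells $\eta$ is
constant. Hence
\[
\sum_{j\ge1}\frac{(\int\eta\varphi_j)^2}{\nu_j}
=\frac8{1125}+\frac2{1125}+2\sum_{i\ge2}\frac2{45\cdot5^i}=\frac1{75}.
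\]
Inserting these values,
\[
2\theta\le\frac7{45}-\frac15\cdot\frac{224}{5625}
+\frac1{100}\Bigl(\frac{14}{45}+\frac{224}{5625}+\frac1{25}\Bigr)<0.1516,
\]
and Eq.\ (\ref{Gtheta}) gives $\Gamma_\infty>2.05$.

\emph{Upper bound on $\Gamma_\infty$.} We construct a trial function for
Eq.\ (\ref{theta}), one generation at a time. Let $f_i\in\F_i$ be symmetric.
Consider an $i$-cell $w$ with corners $v_j$ and opposite midpoints $p_j$. For
$\{j,k,l\}=\{0,1,2\}$ put
\[
t_j=f_i(v_k,v_l),\qquad m=\tfrac13(t_0+t_1+t_2),\qquad
\sigma=\sum_j(t_j-m)^2 .
\]
Harmonic extension in both variables gives
\[
f_i(p_j,p_j)=\frac{4(t_j+3m)}{25},\quad
f_i(p_k,p_l)=\frac{18m-t_j}{25},\quad
f_i(v_j,p_k)=\frac{2t_k+t_l}5 .
\]
Let $\Psi$ be the sum of $\Psi_w$ over the $i$-cells. For a parameter
$\alpha_i$, define
\begin{gather}
f_{i+1}=f_i+\alpha_i(\Psi\otimes1+1\otimes\Psi)
-\sum_w\sum_{j,k}\Lambda^w_{jk}\,\psi_{p_j}\otimes\psi_{p_k},\label{refine}\\
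\Lambda^w_{jj}=\frac{4(t_j+3m)}{25}+2\alpha_i,\qquad
\Lambda^w_{kl}=\frac{3m-t_j}{25}+2\alpha_i .\nonumber
\end{gather}
Then $f_{i+1}\in\F_{i+1}$, and its three bond values in the subcell at $v_j$
are
\[
\frac{3m}5,\qquad\frac{2t_k+t_l}5+\alpha_i,\qquad\frac{2t_l+t_k}5+\alpha_i .
\]
Let $m_i$, $q_i$ and $\sigma_i$ be the averages of $m$, $m^2$ and $\sigma$ over
the $i$-cells. They obey the closed recursion
\begin{gather}
m_{i+1}=\tfrac35m_i+\tfrac23\alpha_i,\qquad
\sigma_{i+1}=\tfrac1{25}\sigma_i+\tfrac23\alpha_i^2,\nonumber\\
q_{i+1}=\tfrac9{25}q_i+\tfrac1{75}\sigma_i+\tfrac45m_i\alpha_i
+\tfrac49\alpha_i^2 .\label{rec}
\end{gather}

The increment in Eq.\ (\ref{refine}) is $\En_2$-orthogonal to
$S_i\otimes S_i$, and the terms of different cells are $\En_2$-orthogonal to
one another. By Eq.\ (\ref{tents}), the term of one cell has energy
$\frac2{81}(5/9)^i$ times
\[
\tr[\Lambda(5I-\Omega)\Lambda(10I+4\Omega)]
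=\tfrac{1488}{25}m^2+\tfrac{46}{25}\sigma+\tfrac{2112}5m\alpha_i
+1584\alpha_i^2 .
\]
Furthermore, the entries of $\Lambda$ add up to $\frac{12}5m+18\alpha_i$, and
\[
\int\Psi=\frac23,\qquad\En(\Psi)=10\cdot5^i,\qquad
\En_2(\Psi\otimes1,\psi_p\otimes\psi_q)=\frac{20}{27}\Bigl(\frac59\Bigr)^i .
\]
Collecting the terms, we find
\begin{align*}
\En_2(f_{i+1})-\En_2(f_i)&=20\cdot5^i\alpha_i^2
+\tfrac2{81}\bigl(\tfrac53\bigr)^i\bigl[\tfrac{1488}{25}q_i
+\tfrac{46}{25}\sigma_i+\tfrac{672}5m_i\alpha_i-576\alpha_i^2\bigr],\\
\bar f_{i+1}-\bar f_i&=\tfrac43\alpha_i
-\tfrac4{81}3^{-i}\bigl(\tfrac{12}5m_i+18\alpha_i\bigr).
\end{align*}
To sum these increments, introduce
\[
A_i=\tfrac{81}4\En_2(f_i)
+\bigl(\tfrac53\bigr)^{i-1}\bigl(124q_i+\tfrac{193}{42}\sigma_i\bigr),\qquad
B_i=81\bar f_i-12\cdot3^{-i}m_i .
\]
By Eq.\ (\ref{rec}), these quantities change only when $\alpha_i\ne0$:
\begin{align}
A_{i+1}-A_i&=405\cdot5^i\alpha_i^2+\bigl(\tfrac53\bigr)^i
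\bigl(\tfrac{832}5m_i\alpha_i-\tfrac{14479}{63}\alpha_i^2\bigr),\nonumber\\
B_{i+1}-B_i&=\bigl(108-224\cdot3^{-i-1}\bigr)\alpha_i .\label{AB}
\end{align}

We start on the six-site gasket. Let $f_1$ equal 13 for two distinct apexes, 11
for two distinct midpoints, 12 for an apex and the opposite midpoint, and 8
for an apex and an adjacent midpoint. Then $m_1=9$, $q_1=81$, $\sigma_1=6$ and
$81\bar f_1=678$. The energy is $\En_2(f_1)=\frac2{81}\tr(f_1Xf_1Y)$, where
$\frac53X$ and $\frac1{135}Y$ are the matrices of $\En$ and of the $L^2$ product
on $S_1$. On functions that are constant on the apexes and constant on the
midpoints, $f_1$, $X$ and $Y$ reduce to
\[
\begin{pmatrix}26&28\\28&22\end{pmatrix},\qquad
\begin{pmatrix}2&-2\\-2&2\end{pmatrix},\qquad
\begin{pmatrix}7&8\\8&22\end{pmatrix}.
\]
On the orthogonal complement they reduce to two copies of
\[
\begin{pmatrix}-13&4\\4&-11\end{pmatrix},\qquad
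\begin{pmatrix}2&1\\1&5\end{pmatrix},\qquad
\begin{pmatrix}7&-4\\-4&10\end{pmatrix}.
\]
The trace is $1256+2\cdot9008$, so $\frac{81}4\En_2(f_1)=9636$. Thus
$A_1=19680+193/7$ and $B_1=642$.

Choose $\alpha_1=9/10$, which gives $m_2=6$, then $\alpha_2=1/5$, and
$\alpha_i=0$ for $i\ge3$. By Eq.\ (\ref{AB}), for all $i\ge3$,
\begin{align*}
A_i=A_3&<19707.58+3576.39+934.14<24219,\\
B_i=B_3&>642+74.8+19.9=736.7 .
\end{align*}
By Eq.\ (\ref{rec}), $q_i$ and $\sigma_i$ are $O((9/25)^i)$. The sequence $f_i$
therefore converges in $\Hs$, and by $(*)$ its limit $f$ lies in $\Hs_0$. It
has $\En_2(f)=4A_3/81$ and $\bar f=B_3/81$, so
\[
\theta\ge\frac{B_3^2}{324A_3}>0.06916 .
\]
Equation (\ref{Gtheta}) now gives $\Gamma_\infty<2.25$, which completes the
proof of Eq.\ (\ref{SG}).

The limit thus exceeds $2.029$, the largest value simulated in Ref.\
\cite{BAKN}, and lies strictly between the limits for the confining square and
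the confining chain.

\section{Conclusions}\label{conc}

The two-walker reaction time on any finite lattice is bounded by an explicit
function of the one-walker spectrum and the number of bonds. The bound is
exact when all sites and all bonds are equivalent, and it is asymptotically
exact on every block lattice of dimension $d\ge2$.

The trend with dimensionality reported in Ref.\ \cite{BAKN} is confirmed, with
different constants. For the confining chain, the gasket, the confining square
and the confining cube, the limits are respectively
\[
2.371\ldots\ >\ \Gamma_\infty^{\mathrm{gasket}}\ >\ 2\ >\ 1.2327\ldots,
\]
and they continue to decrease toward 1 in higher dimensions. The reported
dependence on topology and boundaries in $d\ge2$, by contrast, is a finite-size
effect except in so far as it changes bipartiteness. On surfaces even the
correction of order $1/\ln N$ is universal. In $d\ge3$ the even-odd effect
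persists, and a confining box has the same limit as an odd torus.

We have not found a closed form for the limit on the gasket. It is
characterized exactly by Eqs.\ (\ref{theta}) and (\ref{Gtheta}), and richer
trial functions should narrow the interval (\ref{SG}).

\begin{table}[htb]
\centering
\begin{tabular}{l|cc}
\hline\hline
Lattice & Ref.\ \cite{BAKN} & Limit derived here\\
\hline
$d=1$, periodic & 2 & 2\\
$d=1$, confining & 2.35 & 2.371\\
\hline
Sierpinski gasket & left open & in $(2.05,\,2.25)$\\
\hline
$d=2$, periodic, odd & $\sqrt2$ & 2\\
$d=2$, periodic, even & 1.25 & 2\\
$d=2$, cube surface & 1.47 & 2\\
$d=2$, confining & 1.66 & 2\\
\hline
$d=3$, periodic, odd & 1.22, conjectured $\sqrt{3/2}$ &
$(2g_3+5)/(g_3+5)\simeq1.2327$\\
$d=3$, confining & 1.42 & $(2g_3+5)/(g_3+5)\simeq1.2327$\\
$d=3$, periodic, even & 0.72 & $4g_3/(2g_3+5)\simeq0.7551$\\
\hline\hline
\end{tabular}
\caption{Limiting relative efficiency $\Gamma_\infty$.}\label{limits}
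\end{table}

\begin{table}[htb]
\centering
\begin{tabular}{l|cccc|cc}
\hline\hline
Solid & $N$ & $\kappa$ & $K$ & $J$ & Eq.\ (\ref{exact}) & Ref.\ \cite{BAKN}\\
\hline
Tetrahedron & 4 & 9 & 9/4 & 9/2 & 3 & 3\\
Hexahedron & 6 & 19 & 13/3 & 7 & 276/55 & 5.0182\\
Octahedron & 8 & 17 & 29/4 & $\infty$ & 9 & 9\\
Dodecahedron & 12 & 49 & 35/3 & 55/4 & 6265/561 & 11.1676\\
Icosahedron & 20 & 41 & 137/5 & 133/4 & 17235/817 & 21.0955\\
\hline\hline
\end{tabular}
\caption{The walklength $\langle n\rangle_2$ on the faces of the Platonic
solids.}\label{platonic}
\end{table}

\begin{thebibliography}{99}

\bibitem{Mont} E. W. Montroll, J. Math. Phys. 10 (1969) 753.

\bibitem{KNN} J. J. Kozak, C. Nicolis, G. Nicolis, J. Chem. Phys. 113 (2000)
8168.

\bibitem{BAKN} J. L. Bentz, E. Abad, J. J. Kozak, G. Nicolis,
arXiv:cond-mat/0307704; Physica A 326 (2003) 55.

\bibitem{Abad03} E. Abad, G. Nicolis, J. L. Bentz, J. J. Kozak,
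arXiv:cond-mat/0305339.

\bibitem{Abad05} E. Abad, Phys. Rev. E 72 (2005) 021107.

\bibitem{BKN05} J. L. Bentz, J. J. Kozak, G. Nicolis, Physica A 353 (2005) 73.

\bibitem{AK06} E. Abad, J. J. Kozak, Physica A 370 (2006) 501.

\bibitem{AASK} E. Abad, T. Abil, A. Santos, J. J. Kozak, Physica A 511 (2018)
336.

\bibitem{Tej} V. Tejedor, M. Schad, O. B\'enichou, R. Voituriez, R. Metzler,
J. Phys. A 44 (2011) 395005.

\bibitem{LeVot1} F. Le Vot, S. B. Yuste, E. Abad, D. S. Grebenkov,
arXiv:2006.13563.

\bibitem{LeVot2} F. Le Vot, S. B. Yuste, E. Abad, D. S. Grebenkov,
arXiv:2201.05388.

\bibitem{AF} D. Aldous, J. A. Fill, Reversible Markov Chains and Random Walks
on Graphs, unfinished monograph, 2002.

\bibitem{Aldous} D. Aldous, Stochastic Process. Appl. 38 (1991) 185.

\bibitem{KPT} V. Koval, Y. Peres, P. Trapman, arXiv:2607.13183.

\bibitem{ZTK} Y. Zhang, Z. Tan, B. Krishnamachari, arXiv:1408.2005.

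\bibitem{vBK} T. van Belle, A. Klimovsky, arXiv:2406.04958.

\bibitem{DSC} P. Diaconis, L. Saloff-Coste, J. Theoret. Probab. 9 (1996) 459.

\bibitem{LL} G. F. Lawler, V. Limic, Random Walk: A Modern Introduction,
Cambridge University Press, 2010.

\bibitem{Watson} G. N. Watson, Quart. J. Math. 10 (1939) 266.

\bibitem{Kigami} J. Kigami, Analysis on Fractals, Cambridge University Press,
2001.

\bibitem{Strichartz} R. S. Strichartz, Differential Equations on Fractals: A
Tutorial, Princeton University Press, 2006.

\end{thebibliography}
\end{document}
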